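\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{longtable}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nov}{\operatorname{Nov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of four-dimensional complex Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of the 4-dimensional Novikov algebras over $\C$,
with no assumption on the associated Lie algebra. As an application we show that
the variety of these algebras has exactly ten irreducible components. Nine of them
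have dimension 16 and correspond to the unital commutative associative algebras of
dimension 4. The tenth has dimension 14 and is the orbit closure of a rigid
non-commutative algebra.
\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras are the pre-Lie algebras whose right multiplications commute.
They go back to the work of Gelfand and Dorfman on Hamiltonian operators \cite{GD},
and of Balinskii and Novikov on Poisson brackets of hydrodynamic type \cite{BN}.
The first structure theorems are due to Zelmanov \cite{ZEL}.

The complex Novikov algebras of dimension at most 3 were listed by Bai and Meng
\cite{BM1}. In dimension 4, Burde and de Graaf \cite{BdG}, extending \cite{BM2},
classified the ones whose associated Lie algebra is nilpotent, and left the general
case aside because of its complexity. Later work has concentrated on nilpotent
Novikov algebras, which are classified in dimension 4 in \cite{KKK} and in
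dimension 5 in \cite{AKK}. The general problem in dimension 4 is recorded as open
in the survey \cite[\S 1.24.4]{KKP}, and we know of no later solution. On the
geometric side, the orbit closures in dimension 3 were determined by Bene\v s and
Burde \cite{BB}. Hao, Kaygorodov, Saydaliyev and Zhang \cite{HKSZ} recently deduced
that there are four irreducible components in that dimension. In dimension 4 the
components have been determined for the subvariety of nilpotent algebras \cite{KKK}.

In this paper we solve both problems in dimension 4. Firstly, we show that a
4-dimensional complex Novikov algebra is nilpotent, or is a canonical direct sum of
smaller algebras, or occurs in Table \ref{tab:loc} or Table \ref{tab:com}, and we
determine all isomorphisms (Theorem \ref{thm:main}). The two tables have 54
entries, many of them depending on parameters. Secondly, we prove that the variety
of all 4-dimensional complex Novikov algebras has ten irreducible components and two
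rigid algebras (Theorem \ref{thm:geo}). In dimension at most 3 every Novikov
algebra is a limit of algebras obtained from a unital commutative algebra with a
derivation. In dimension 4 there turns out to be exactly one exception.

In \cite{BdG} the Lie algebra is fixed first, and isomorphisms are decided with
the help of Gr\"obner bases. We start instead from the eigenvalues of the right
multiplications. This reduces the problem to linear algebra that can be done by
hand. Sections \ref{sec:meth} and \ref{sec:reg} describe the reduction, which works
in any dimension. It uses three known ideas: Zelmanov's decomposition \cite{ZEL},
Gichev's canonical root decomposition of a complete left-symmetric algebra
\cite{GIC}, and the recovery of a commutative product from a left multiplication,
as in Xu's work \cite{XU1,XU2}. We prove the versions that we need. Sections
\ref{sec:loc} and \ref{sec:com} contain the classification, and Section
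\ref{sec:geo} treats the variety.

\section{Classifying Novikov algebras with given character}\label{sec:meth}

All algebras are finite-dimensional over $\C$. An algebra $A$ is Novikov if it
satisfies
\begin{equation}\label{nov}
x(yz)-(xy)z=y(xz)-(yx)z,\qquad (xy)z=(xz)y.
\end{equation}
Write $L(x)$, $R(x)$ for the left and right multiplication by $x$, and
$\ad x=L(x)-R(x)$. By \eqref{nov} the $R(x)$ commute,
$[L(x),L(y)]=L(xy-yx)$, and
\begin{gather}
L(xy)=R(y)L(x),\qquad [L(x),R(y)]=R(xy)-R(y)R(x),\label{op}\\
L(x)(yz)=((\ad x)y)\,z+y\,(L(x)z).\label{leib}
\end{gather}
Put $A^1=A$ and $A^{i+1}=AA^i+A^iA$. Induction using \eqref{op} gives
$A^iA^j\subset A^{i+j}$. The algebra is nilpotent if $A^i=0$ for some $i$.

We call $A$ \emph{primary} if there is an algebra homomorphism $\chi:A\to\C$, its
\emph{character}, such that $R(x)-\chi(x)$ is nilpotent for all $x$. A primary
algebra is \emph{complete} if $\chi=0$, and \emph{local} otherwise. The first lemma
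is essentially in \cite{ZEL}.

\begin{lem}\label{lem:dec}
A Novikov algebra is in a unique way the direct sum of local ideals and at most one
non-zero complete ideal.
\end{lem}

\begin{proof}
Let $A=\bigoplus A(\chi)$ be the decomposition into common generalised eigenspaces
of the $R(y)$, where $\chi\in A^*$. By \eqref{op}, $[L(x),R(y)]$ commutes with
$R(y)$. So $L(x)$ preserves each $A(\chi)$, and the $A(\chi)$ are ideals. Taking
traces on $A(\chi)$ in the second identity of \eqref{op} gives
$\chi(xy)=\chi(x)\chi(y)$. Different summands annihilate each other, so $\chi$
vanishes on all summands other than $A(\chi)$. Hence $A(\chi)$ is local for
$\chi\ne0$. Conversely, any decomposition as in the statement is the decomposition
into common generalised eigenspaces.
\end{proof}

\begin{lem}\label{lem:flag}
Let $A$ be primary of dimension $n$. There are ideals
$A=I_0\supset I_1\supset\dots\supset I_n=0$ with $\dim I_{j-1}/I_j=1$. Let
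$\lambda_j(x)$ be the scalar by which $L(x)$ acts on $I_{j-1}/I_j$.
\begin{itemize}
\item If $A$ is local, then the $\lambda_j$ are multiples of $\chi$, and
$\ker\chi$ is nilpotent.
\item If $A$ is complete, then $\lambda_j(A^2)=0$, and $A$ is nilpotent if and only
if all $\lambda_j$ are zero.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be a composition factor of the bimodule $A$. The subspace of $S$ on which
$R(y)=\chi(y)$ for all $y$ is non-zero. By \eqref{op} it is stable under all
$L(x)$, so it equals $S$. Thus on $S$ we have $L(xy)=\chi(y)L(x)$ and
$[L(x),L(y)]=\chi(y)L(x)-\chi(x)L(y)$. So the $L(x)$ form a solvable Lie algebra on
$S$, and $\dim S=1$ by Lie's theorem. The two relations now read
$\lambda_j(xy)=\chi(y)\lambda_j(x)$ and
$\chi(y)\lambda_j(x)=\chi(x)\lambda_j(y)$, and the remaining claims follow.
\end{proof}

Let $A$ be local, $N=\ker\chi$, and choose $e$ with $\chi(e)=1$. Define $w\in N$
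and linear maps $T,Q:N\to N$, with $Q$ nilpotent, by
\begin{equation}\label{data}
ee=e+w,\qquad ev=Tv,\qquad ve=v+Qv\qquad (v\in N).
\end{equation}

\begin{lem}\label{lem:loc}
Let $N$ be a nilpotent Novikov algebra, $w\in N$, and $T,Q:N\to N$ linear with $Q$
nilpotent. Then \eqref{data} makes $\C e\oplus N$ into a local Novikov algebra if
and only if, for all $u,v\in N$,
\begin{enumerate}
\item[(a)] $QTv=wv$,
\item[(b)] $(Tu)v=(Tv)u$,
\item[(c)] $(Qu)v=Q(uv)$,
\item[(d)] $(T+1+Q)Qv=wv+vw$,
\item[(e)] $(T+1)(uv)=(Tu-Qu)v+u(Tv)$,
\item[(f)] $u(Qv)-Q(uv)=v(Qu)-Q(vu)$.
\end{enumerate}
Two data $(N,T,Q,w)$ give isomorphic algebras if and only if they are related by an
isomorphism of $N$ and a substitution
\begin{equation}\label{shift}
T\mapsto T+L(p),\quad Q\mapsto Q+R(p),\quad w\mapsto w+(T+Q)p+pp\qquad(p\in N).
\end{equation}
\end{lem}

\begin{proof}
The second identity of \eqref{nov} for the triples $(e,e,v)$, $(e,u,v)$, $(u,e,v)$
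gives (a), (b), (c). Given (a), the first identity for $(e,v,e)$, $(e,u,v)$,
$(u,v,e)$ gives (d), (e), (f). Up to symmetry these are all non-trivial instances
involving $e$. The resulting algebra is local, as $R(e)$ is unipotent and the
$R(v)$ are nilpotent. An isomorphism preserves the character, and replacing $e$ by
$e+p$ has the effect \eqref{shift}.
\end{proof}

For complete algebras we use the following form of the canonical root decomposition
(cf.\ \cite{GIC}).

\begin{lem}\label{lem:grad}
A complete Novikov algebra has a unique grading $A=\bigoplus A_\lambda$, indexed by
linear forms $\lambda$ vanishing on $A^2$, with the following properties:
$A=A_0+A^2$, and for $h\in A_0$ the map $L(h)-\lambda(h)$ is nilpotent on
$A_\lambda$. The subalgebra $A_0$ is nilpotent.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem:flag}. For $m\in I_{j-1}$ we have
$mA\subset I_j$. Hence, by induction on $k$,
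\begin{equation}\label{newton}
L(x+m)^k(x+m)\equiv L(x)^kx+\lambda_j(x)^km \pmod{I_j}.
\end{equation}
Let $\Lambda=\{0,\lambda_1,\dots,\lambda_n\}$. Choose $x$ at which distinct
elements of $\Lambda+\Lambda$ take distinct values. This condition depends only on
$x+A^2$. Suppose that $L(x)^kx\in I_{j-1}$ for large $k$. If $\lambda_j(x)=0$, then
$L(x)^kx\in I_j$ for large $k$. Otherwise $I_{j-1}/I_j$ is spanned by an element of
$A^2$, and by \eqref{newton} we reach the same conclusion after adding a multiple
of it to $x$. So we may assume that $L(x)^kx=0$ for large $k$.

Let $\mathcal R$ be the commutative algebra generated by $1$ and the $R(y)$, and
$\mathfrak m$ the nilpotent ideal generated by the $R(y)$. By \eqref{op},
$\delta=[L(x),\,\cdot\,]$ is a derivation of $\mathcal R$ preserving $\mathfrak m$.
Its generalised kernel $\mathcal R_0$ is a subalgebra. Put $r=R(x)$. Then
$(\delta+r)1=R(x)$ and $(\delta+r)R(y)=R(xy)$, so a power of $\delta+r$ kills $1$.
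Write $r=r_0+\delta(b)$ with $r_0\in\mathfrak m\cap\mathcal R_0$ and
$b\in\mathfrak m$. As operators on $\mathcal R$,
$$\delta+r=\exp(-b)\,(\delta+r_0)\exp(b),$$
so a power of $\delta+r_0$ kills $\exp(b)$. Multiplication by $r_0$ preserves the
generalised eigenspaces of $\delta$ and maps $\mathfrak m^i$ into
$\mathfrak m^{i+1}$. So the generalised kernel of $\delta+r_0$ is $\mathcal R_0$.
Therefore $\exp(b)$, its logarithm $b$, and $r$ all lie in $\mathcal R_0$.

It follows that $R(x)$ preserves the generalised eigenspaces of $L(x)$. Since
$R(x)I_{j-1}\subset I_j$, these are also the generalised eigenspaces of $\ad x$,
with the same eigenvalues. For $\lambda\in\Lambda$ let $A_\lambda$ be the one with
eigenvalue $\lambda(x)$. By \eqref{leib} and the choice of $x$ this is a grading.
The $I_j$ are graded and $I_{j-1}/I_j$ has degree $\lambda_j$. This gives the claim
on $L(h)$ and the nilpotency of $A_0$. Also $A_\lambda=xA_\lambda\subset A^2$ for
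$\lambda\ne0$.

Let $\bigoplus A'_\lambda$ be any grading with the stated properties. The
$A'_\lambda$ are the generalised eigenspaces of $L(h)$ for generic $h\in A'_0$. So
again the $I_j$ are graded, $I_{j-1}/I_j$ has degree $\lambda_j$, and
$A'_\lambda\subset A^2$ for $\lambda\ne0$. Write $x=h+m$ with $h\in A'_0$ and
$m\in\bigoplus_{\lambda\ne0}A'_\lambda$. If $m\in I_{j-1}\setminus I_j$, then
$\lambda_j\neq0$, so $\lambda_j(h)=\lambda_j(x)\ne0$. By \eqref{newton} we then get
$L(x)^kx\ne0$ for all large $k$, a contradiction. Hence $x\in A'_0$, and
$A'_\lambda=A_\lambda$ for all $\lambda$.
\end{proof}

\section{Novikov algebras with an invertible left multiplication}\label{sec:reg}

Let $(B,*)$ be a unital commutative associative algebra, $D\in\Der B$ and
$\xi\in B$. It is well known (\cite{GD,FIL,XU1}), and easily checked, that
$$uv=u*Dv+\xi*u*v$$
is a Novikov product. We denote this algebra by $G(B,D,\xi)$. We call a Novikov
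algebra \emph{regular} if $L(a)$ is invertible for some $a$.

\begin{lem}\label{lem:reg}
A regular Novikov algebra has a unique right identity. It equals $G(B,D,1)$ for a
unique unital commutative associative structure $B$ on the same space and a unique
$D\in\Der B$, and $1+D$ is invertible.
\end{lem}

\begin{proof}
Let $L(a)$ be invertible, and let $e$ be the unique solution of $ae=a$. Then
$(av)e=(ae)v=av$ for all $v$, so $R(e)=1$. In particular there is no complete
summand. On each local summand Lemma \ref{lem:flag} gives
$\lambda_j(a)=\lambda_j(e)\chi(a)$. So $L(e)$ is invertible as well.

Put $u*v=u\,(L(e)^{-1}v)$. Then $(eu)*(ev)=(eu)v$ is symmetric in $u,v$, and
$(t*u)*v$ is symmetric in $u,v$. So $*$ is commutative and associative, with unit
$e$. By \eqref{leib}, $D=L(e)-1$ is a derivation of the Novikov product. It
commutes with $L(e)$, so it is a derivation of $*$, and $uv=u*Dv+u*v$. Uniqueness
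holds because in $G(B,D,1)$ the unit of $B$ is a right identity, with left
multiplication $1+D$.
\end{proof}

Let $\Nov_n$ be the affine variety of Novikov products on $\C^n$. The regular
algebras form an open subset. We write $Z_n$ for its closure, and $X_B$ for the
closure of the set of algebras isomorphic to some $G(B,D,1)$.

\begin{lem}\label{lem:comp}
Let $n\le4$, and let $B$ run through the isomorphism classes of unital commutative
associative algebras of dimension $n$. The $X_B$ are distinct irreducible
components of $\Nov_n$, of dimension $n^2$, and their union is $Z_n$.
\end{lem}

\begin{proof}
Consider the pairs $(*,D)$ where $(\C^n,*)\cong B$ and $D$ is a derivation of $*$
with $1+D$ invertible. They form an irreducible variety of dimension
$(n^2-\dim\Aut B)+\dim\Der B=n^2$. By Lemma \ref{lem:reg} these varieties map
injectively to $\Nov_n$, and their images partition the open set of regular
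algebras. There are only finitely many $B$, so the claim follows.
\end{proof}

\begin{ex}\label{ex:nine}
For $n=4$ there are nine algebras $B$ (see \cite[\S 5]{BdG}). With
$B_k=\C[x]/(x^k)$ they are
\begin{gather*}
\C^4,\quad \C^2\oplus B_2,\quad B_2\oplus B_2,\quad \C\oplus B_3,\quad
\C\oplus\C[x,y]/(x,y)^2,\\
B_4,\quad \C[x,y]/(x^2,y^2),\quad \C[x,y]/(x^3,xy,y^2),\quad \C[x,y,z]/(x,y,z)^2.
\end{gather*}
\end{ex}

\section{Local Novikov algebras of dimension four}\label{sec:loc}

In Table \ref{tab:loc} the ideal $N$ has basis $x,y,z$, and the products with $e$
are given by \eqref{data}. Products in $N$, values of $Q$, and $w$ are zero unless
they are shown. Here and in the next section $a,b\in\C$, $\eps\in\{0,1\}$, and $P$
is a square matrix.

{\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|l|l|l|l|}
\caption{Local Novikov algebras of dimension 4.}\label{tab:loc}\\
\hline
name & products in $N$ & $Tx,\ Ty,\ Tz$ & $Q$ and $w$\\
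\hline
\endfirsthead
\hline
name & products in $N$ & $Tx,\ Ty,\ Tz$ & $Q$ and $w$\\
\hline
\endhead
\hline
\endfoot
$M_1(P)$ & & $T=P$ & \\
$M_2(P)$ & & $Tx=0$, $T=P$ on $\la y,z\ra$ & $w=x$\\
$M_3(a)$ & & $y,\ 0,\ az$ & $w=x$\\
$M_4$ & & $y,\ z,\ 0$ & $w=x$\\
$M_5(a,\eps)$ & & $0,\ -y,\ az$ & $Qx=y$, $w=\eps x$\\
$M_6(\eps)$ & & $0,\ -y,\ y-z$ & $Qx=y$, $w=\eps x$\\
$M_7(\eps)$ & & $z,\ -y,\ 0$ & $Qx=y$, $w=\eps x$\\
$M_8$ & & $0,\ -y,\ 0$ & $Qx=y$, $w=z$\\
\hline
$M_9(a,b)$ & $xx=z$ & $ax,\ by,\ (2a-1)z$ & \\
$M_{10}(a)$ & $xx=z$ & $ax+y,\ ay,\ (2a-1)z$ & \\
$M_{11}(a)$ & $xx=z$ & $ax,\ (2a-1)y+z,\ (2a-1)z$ & \\
$M_{12}(b)$ & $xx=z$ & $x+z,\ by,\ z$ & \\
$M_{13}$ & $xx=z$ & $x+y,\ y+z,\ z$ & \\
$M_{14}(a)$ & $xx=z$ & $ax,\ 0,\ (2a-1)z$ & $w=y$\\
$M_{15}(b)$ & $xx=z$ & $\frac12x,\ by,\ 0$ & $w=z$\\
$M_{16}$ & $xx=z$ & $y,\ 0,\ -z$ & $w=y$\\
$M_{17}$ & $xx=z$ & $\frac12x+y,\ \frac12y,\ 0$ & $w=z$\\
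$M_{18}$ & $xx=z$ & $\frac12x,\ z,\ 0$ & $w=y$\\
$M_{19}$ & $xx=z$ & $x+z,\ 0,\ z$ & $w=y$\\
$M_{20}(\eps)$ & $xx=z$ & $0,\ 0,\ -z$ & $Qy=z$, $w=\eps y$\\
$M_{21}$ & $xx=z$ & $0,\ -y,\ -z$ & $Qx=y$\\
\hline
$M_{22}(a,b)$ & $xy=bz$, $yx=az$ & $ax,\ by,\ (a+b-1)z$ & \\
$M_{23}(a)$ & $xy=z$, $yx=az$ & $ax+z,\ y,\ az$ & \\
$M_{24}$ & $xy=yx=z$ & $x+z,\ y+z,\ z$ & \\
$M_{25}(a)$ & $xy=(1-a)z$, $yx=az$ & $ax,\ (1-a)y,\ 0$ & $w=z$\\
$M_{26}(b)$ & $xy=z$ & $0,\ by,\ (b-1)z$ & $Qy=z$, $w=bx$\\
$M_{27}$ & $xy=z$ & $z,\ y,\ 0$ & $Qy=z$, $w=x$\\
$M_{28}(a)$ & $xx=az$, $xy=-yx=z$ & $y,\ 0,\ -z$ & \\
$M_{29}(a)$ & $xy=z$, $yx=az$ & $0,\ 0,\ -z$ & \\
$M_{30}$ & $xx=xy=-yx=z$ & $0,\ 0,\ -z$ & \\
$M_{31}(\eps)$ & $xy=z$ & $0,\ -y+\eps z,\ -2z$ & $Qx=y$, $w=\eps x$,\\*
 & & & $Qy=-\eps z$\\
\hline
$M_{32}(a)$ & $U(a)$ & $ax,\ (2a-1)y,\ (3a-2)z$ & \\
$M_{33}$ & $U(\frac23)$ & $\frac23x,\ \frac13y,\ 0$ & $w=z$\\
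$M_{34}$ & $U(\frac12)$ & $\frac12x,\ 0,\ -\frac12z$ & $Qx=z$, $w=y$\\
$M_{35}$ & $U(1)$ & $x+z,\ y,\ z$ & \\
$M_{36}(b)$ & $U(1)$ & $x+y+bz,\ y+2z,\ z$ & \\
\end{longtable}
}

In $M_{22}$ we require $(a,b)\ne(0,0)$. The symbol $U(a)$ stands for the products
$xx=y$, $xy=(2a-1)z$, $yx=az$.

\begin{thm}\label{thm:loc}
The algebras of Table \ref{tab:loc} are, up to isomorphism, exactly the local
Novikov algebras of dimension 4. The only isomorphisms between them are:
\begin{itemize}
\item $M_i(P)\cong M_i(P')$ for $i=1,2$, when $P$ and $P'$ are similar;
\item $M_{22}(a,b)\cong M_{22}(b,a)$, $M_{25}(a)\cong M_{25}(1-a)$, and
$M_{29}(a)\cong M_{29}(a^{-1})$ for $a\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
We solve (a)--(f) up to the equivalence of Lemma \ref{lem:loc}, distinguishing
cases by $\dim N^2$. We write $w=w_xx+w_yy+w_zz$.

\medskip
\noindent\emph{Case 1: $N^2=0$.}
The conditions are $QT=0$ and $(T+1+Q)Q=0$. Multiplying the second on the left by
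$Q$ gives $Q^2(1+Q)=0$. So they are equivalent to
\begin{equation}\label{ab}
QT=0,\qquad Q^2=0,\qquad TQ=-Q.
\end{equation}
In particular $T+Q=T(1-Q)$. By \eqref{shift}, $T$ and $Q$ do not depend on $e$,
and $w$ matters exactly modulo $TN$.

Let $Q=0$. If $w\in TN$ we get $M_1(P)$. Otherwise $w$ is congruent modulo $TN$ to
a non-zero combination of generators of the nilpotent Jordan blocks of $T$. This
combination can replace the generator of a largest block that occurs in it. The
size $k$ of that block is an invariant, being the least $k$ such that $w+TN$ meets
$\ker T^k$. So $k$ and the similarity class of $T$ are complete invariants. For
$k=1,2,3$ we get $M_2(P)$, $M_3(a)$, $M_4$.

Let $Q\ne0$. By \eqref{ab}, $Qv=\varphi(v)y$ for a linear form $\varphi$, with
$Ty=-y$ and $\varphi T=0$. So $T$ has eigenvalues $0,-1,a$ for some $a$. If
$a\ne0$, then $TN=\ker\varphi$, and we take $x\in\ker T$ with $\varphi(x)=1$. After
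rescaling, $w=\eps x$. We get $M_5(a,\eps)$ if $T$ is diagonalisable, and
$M_6(\eps)$ if not. If $a=0$, then $N=K\oplus\C y$ with $K=\ker T^2$. If $TK\ne0$,
we take $x\in K$ with $\varphi(x)=1$, put $z=Tx$, and get $M_7(\eps)$. If $TK=0$,
we take $w\in K$. The three possibilities $w=0$, $\varphi(w)\ne0$ and
$0\ne w\in\ker\varphi$ give $M_5(0,0)$, $M_5(0,1)$ and $M_8$.

\medskip
\noindent\emph{Case 2: $N^2=\C z\ne0$.}
Put $V=N/\C z$. Then $uv=\beta(u,v)z$ for a bilinear form $\beta\ne0$ on $V$. By
(c) and (e), $Qz=0$ and $Tz=\nu z$ for some $\nu$. Bars denote the induced objects
on $V$. The maps $\bar T,\bar Q$ satisfy \eqref{ab}, and they and $\nu$ do not
depend on $e$. Condition (c) says that $\beta(\bar QV,V)=0$. Then (b) and (e) read
\begin{equation}\label{beta}
\beta(\bar Tu,v)=\beta(\bar Tv,u),\qquad
(\nu+1)\beta(u,v)=\beta(\bar Tu,v)+\beta(u,\bar Tv).
\end{equation}
We claim that, in a suitable basis, the solutions of \eqref{beta} are of the
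following four mutually exclusive types.
\begin{enumerate}
\item[(I)] $xx=z$; \ $\bar Tx=ax+\kappa y$, $\bar Ty=by$; \ $\nu=2a-1$.
\item[(II)] $xy=bz$, $yx=az$; \ $\bar Tx=ax$, $\bar Ty=by$; \ $\nu=a+b-1$; \
$(a,b)\ne(0,0)$.
\item[(III)] $xx=az$, $xy=-yx=z$; \ $\bar Tx=y$, $\bar Ty=0$; \ $\nu=-1$.
\item[(IV)] $\beta$ is not a symmetric form of rank one; \ $\bar T=0$; \ $\nu=-1$.
\end{enumerate}
Indeed, suppose $\bar T$ has eigenvectors $x,y$ with eigenvalues $a\ne b$. The
numbers $2a$, $2b$, $a+b$ are distinct. So only one of $\beta(x,x)$, $\beta(y,y)$
and the pair $(\beta(x,y),\beta(y,x))$ is non-zero. Moreover
$a\beta(x,y)=b\beta(y,x)$. This gives (I) or (II). If $\bar T$ is a non-zero
scalar, then $\beta$ is symmetric, and again we get (I) or (II). If $\bar T=0$ we
get (I) or (IV). Finally let $\bar Tx=ax+y$, $\bar Ty=ay$. The second equation
gives $\nu=2a-1$, $\beta(y,y)=0$ and $\beta(y,x)=-\beta(x,y)$. The first gives
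$a\beta(x,y)=0$. So we get (I) or (III).

We use two simplifications without further mention. If $\nu$ is not an eigenvalue of
$\bar T$, we take $\la x,y\ra$ to be $T$-stable. If $\nu\ne0$, we remove $w_z$ by
\eqref{shift} with $p\in\C z$, which changes nothing else.

Suppose first that $\bar Q\ne0$. By \eqref{ab}, $\bar T$ has eigenvalues $0,-1$,
and $\bar Q$ maps the first eigenline onto the second. In a corresponding
eigenbasis $x,y$ we have $\beta(y,V)=0$. So either $xx=z$ and $\nu=-1$, or $xy=z$
and $\nu=-2$. We can choose $e$ and $x$ with $Tx=0$ and $w=cx$. Put $y=Qx$, and
write $Ty=-y+\ell z$, $Qy=qz$. Then (f) holds, and (a), (d) reduce to
$$c\beta(x,x)=0,\qquad q=-c\beta(x,y),\qquad \ell+q=0.$$
If $xx=z$ we get $M_{21}$. If $xy=z$, rescaling gives $M_{31}(\eps)$. Here $\eps$
is an invariant, since it records whether $\bar w\in\bar TV$.

Now suppose that $\bar Q=0$, so $Qv=q(v)z$ with $q\in V^*$. Then (c) and (f) hold,
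and (a), (d) read
\begin{equation}\label{qw}
q(\bar Tv)=\beta(\bar w,v),\qquad (\nu+1)q(v)=\beta(\bar w,v)+\beta(v,\bar w).
\end{equation}
Under \eqref{shift}, $q$ changes by $\beta(\,\cdot\,,\bar p)$ and $\bar w$ by
$\bar T\bar p$.

\smallskip
\emph{Type} (I). Here \eqref{qw} says that $w_x=aq(x)$ and
$aq(y)=bq(y)=\kappa q(y)=0$. If $q(y)\ne0$, then $\bar T=0$, and $\bar w\in\C y$
does not depend on $e$. Taking $x\in\ker q$ and rescaling we get $M_{20}(\eps)$.

If $q(y)=0$, we choose $e$ with $Q=0$. Then $w$ lies in the annihilator
$W=\la y,z\ra$ of $N$. The substitutions \eqref{shift} preserving $Q=0$ are those
with $p\in W$. They fix $T$ and change $w$ by $Tp$. The map $T$ is an arbitrary
lower triangular matrix with diagonal $(a,b,2a-1)$. The group $\Aut N$ consists of
the invertible lower triangular matrices with diagonal $(s,t,s^2)$. So it has the
same conjugation orbits as the full triangular group. Hence we can remove the
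entries of $T$ that join different eigenvalues, and scale the other non-zero
off-diagonal entries to $1$. The possible coincidences are $a=b$, $b=2a-1$ and
$a=1$. Any two of them force $a=b=1$, and then the corner entry can be removed as
soon as another off-diagonal entry is non-zero. The normal forms of $T$ are
therefore those of $M_9,\dots,M_{13}$, and these are the algebras with $w\in TW$.

The quotient $W/TW$ is non-zero only for the maps $T$ of $M_9(a,0)$,
$M_9(\frac12,b)$, $M_{10}(0)$, $M_{10}(\frac12)$, $M_{11}(\frac12)$ and
$M_{12}(0)$. For $M_9(\frac12,0)$ it is $W$, and the centraliser of $T$ in $\Aut N$
has two non-zero orbits, those of $y$ and $z$. In the other cases it is a line, and
the diagonal automorphisms commuting with $T$ are transitive on its non-zero
elements. This gives $M_{14},\dots,M_{19}$.

\smallskip
\emph{Type} (II). The pair of lines $\C x$, $\C y$ in $V$ is canonical: they are
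the eigenlines of $\bar T$ if $a\ne b$, and the isotropic lines if $a=b$. Equations
\eqref{qw} say that $q(x)=w_y$ and $q(y)=w_x$. Write $Tx=ax+\ell z$ and
$Ty=by+\ell'z$. By adding multiples of $z$ to $x$ and $y$ we can remove $\ell$
unless $b=1$, and $\ell'$ unless $a=1$.

If $ab\ne0$, we choose $e$ with $\bar w=0$. Then $Q=0$, and $e$ is fixed modulo
$\C z$, so $T$ is fixed. The coefficient $w_z$ survives only if $a+b=1$, and then
$a,b\neq1$. The surviving coefficients can be scaled independently to $0$ or $1$.
We get $M_{22},\dots,M_{25}$ with $\bar T$ invertible. The only remaining freedom
is to interchange $x$ and $y$.

If $ab=0$, we may assume $a=0$, and we choose $e$ with $w_y=0$. This leaves
$p\in\la x,z\ra$ free. Such $p$ fix $w_x$ and $\ell$, and change $w_z$ by arbitrary
multiples of $\ell$ and $\nu$. For $b\ne1$ we get $M_{22}(0,b)$ if $w_x=0$, and
$M_{26}(b)$ otherwise. Let $b=1$. If $w_x\ne0$, we replace $x$ by $w$ and get
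$M_{26}(1)$ or $M_{27}$, according as $\ell=0$ or not. If $w_x=0$ and $\ell\ne0$,
we get $M_{23}(0)$. If $w_x=\ell=0$, we get $M_{22}(0,1)$ or $M_{25}(0)$, according
as $w_z=0$ or not.

\smallskip
\emph{Type} (III). The first equation of \eqref{qw} with $v=y$ gives $w_x=0$. So
$\bar w\in\bar TV$, and we may assume $\bar w=0$. Then $q(y)=0$, and a suitable
$p\in\C y$ removes $q(x)$. We get $M_{28}(a)$. The parameter is an invariant, as
$a=\beta(v,v)/\beta(v,\bar Tv)$ for all $v\notin\ker\bar T$.

\smallskip
\emph{Type} (IV). By \eqref{qw}, $\beta(\bar w,V)=\beta(V,\bar w)=0$, so
$\bar w=0$, and $q$ is arbitrary. By the classification of bilinear forms on
$\C^2$, $\beta$ is congruent to the form of $M_{30}$ or to that of $M_{29}(a)$,
with $a$ unique up to inversion. If $\beta$ is non-degenerate we can remove $q$.
Otherwise $xy=z$ is the only non-zero product. We can then remove $q(x)$, while
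$q(y)$ can only be rescaled. This gives $M_{29}(0)$ and $M_{26}(0)$.

\medskip
\noindent\emph{Case 3: $\dim N^2=2$.}
There is a basis with $xx=y$, $xy=\alpha z$, $yx=\gamma z$, where
$(\alpha,\gamma)\ne(0,0)$, and all other products zero. By (c), $Q$ preserves
$N^2$, so $Qx\in N^2$. We choose $e$ with $Qx=qz$, which leaves $p\in N^2$ free.
Now (c) says that $QN^2=0$, (f) holds, and (e) says that $T-1$ is a derivation of
$N$. Thus
$$Tx=ax+\kappa y+\ell z,\qquad Ty=(2a-1)y+\kappa(\alpha+\gamma)z,\qquad
Tz=(3a-2)z.$$
Condition (b) is $a\alpha=(2a-1)\gamma$. So after rescaling $z$ the products are
$U(a)$. Conditions (a) and (d) say that $w_x=0$ and $a(q-w_y)=(3a-1)(q-w_y)=0$,
that is, $w=qy+w_zz$.

The substitution $p=ty$ adds $(2a-1)t$ to $q$, and $p=tz$ adds $(3a-2)t$ to $w_z$.
So a non-zero $q$ can be removed exactly when $a\ne\frac12$, and after that a
non-zero $w_z$ can be removed exactly when $a\ne\frac23$. If $a\ne1$, the
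eigenvalues of $T$ are distinct, and we take $x$ to be an eigenvector. Rescaling
gives $M_{32}(a)$, $M_{33}$ and $M_{34}$. If $a=1$, there is a unique $e$ with
$Q=0$ and $w=0$. Replacing $x$ by an element of $sx+N^2$ changes $(\kappa,\ell)$ to
$(\kappa/s,\ell/s^2)$. This gives $M_{32}(1)$, $M_{35}$ and $M_{36}(b)$.
\end{proof}

\begin{rem*}
By Lemma \ref{lem:flag}, the Lie algebra of a local algebra is nilpotent if and
only if $T$ is unipotent. Apart from commutative algebras, Table \ref{tab:loc}
contains nine such algebras and the family $M_{36}(b)$. This count agrees with the
entries $N^{\mathfrak h_1}_{19},\dots,N^{\mathfrak h_1}_{25}$ and
$N^{\mathfrak h_2}_{15},N^{\mathfrak h_2}_{16},N^{\mathfrak h_2}_{17}$ of
\cite{BdG}.
\end{rem*}

\section{Complete Novikov algebras of dimension four}\label{sec:com}

Let $A$ be complete and not nilpotent. With the grading of Lemma \ref{lem:grad},
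put $H=A_0$ and $M=\bigoplus_{\lambda\ne0}A_\lambda$. Both are non-zero. The three
parts of Table \ref{tab:com} correspond to $\dim H=1,2,3$, and their bases are
$h,x,y,z$, then $h,k,x,y$, and then $h,k,l,x$. The matrix $P$ is invertible, and
$(a:b)$ is a point of the projective line.

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|l|l|}
\caption{Complete non-nilpotent Novikov algebras of dimension 4.}\label{tab:com}\\
\hline
name & multiplication table\\
\hline
\endfirsthead
\hline
name & multiplication table\\
\hline
\endhead
\hline
\endfoot
$C_1(P)$ & $hv=Pv$ for $v\in\la x,y,z\ra$\\
$C_2(a)$, $a\ne0$ & $hx=x$, $hy=ay$, $hz=2z$, $xx=z$\\
$C_3$ & $hx=x+y$, $hy=y$, $hz=2z$, $xx=z$\\
$C_4$ & $hx=x$, $hy=2y+z$, $hz=2z$, $xx=z$\\
$C_5(a)$, $a\ne0,-1$ & $hx=x$, $hy=ay$, $hz=(a+1)z$, $xy=az$, $yx=z$\\
$C_6$ & $hx=x$, $hy=2y$, $hz=3z$, $xx=y$, $xy=2z$, $yx=z$\\
\hline
$C_7(P,\eps)$ & $hh=\eps k$, $hv=Pv$ for $v\in\la x,y\ra$\\
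$C_8$ & $hx=x$, $ky=y$\\
$C_9(\eps)$ & $hh=\eps k$, $hx=x$, $hy=2y$, $xx=y$\\
$C_{10}(\eps)$ & $hh=\eps k$, $hx=x$, $hy=-y$, $xy=k$, $yx=-k$\\
$C_{11}(\eps)$ & $hh=\eps k$, $hx=x$, $hy=y$, $kx=y$, $xh=\eps y$\\
\hline
$C_{12}$ & $hx=x$\\
$C_{13}$ & $hx=x$, $hh=l$\\
$C_{14}(a:b)$ & $hx=x$, $hk=al$, $kh=bl$\\
$C_{15}$ & $hx=x$, $hh=l$, $hk=l$, $kh=-l$\\
$C_{16}(\eps)$ & $hx=x$, $hh=\eps l$, $kk=l$\\
$C_{17}(a)$ & $hx=x$, $hh=al$, $hk=l$, $kk=l$\\
$C_{18}(a:b)$ & $hx=x$, $hh=k$, $hk=al$, $kh=bl$\\
\end{longtable}
}

\begin{thm}\label{thm:com}
The algebras of Table \ref{tab:com} are, up to isomorphism, exactly the complete
non-nilpotent Novikov algebras of dimension 4. The only isomorphisms between them
are:
\begin{itemize}
\item $C_1(P)\cong C_1(P')$ and $C_7(P,\eps)\cong C_7(P',\eps)$, when $P'$ is
similar to a scalar multiple of $P$;
\item $C_5(a)\cong C_5(a^{-1})$.
\end{itemize}
\end{thm}

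\begin{proof}
By the uniqueness in Lemma \ref{lem:grad}, isomorphisms preserve $H$ and match the
weight spaces $A_\lambda$.

\medskip
\noindent\emph{Case 1: $H=\C h$.}
Then $hh=0$, $M=A^2$, and $D=L(h)|_M$ is invertible. From $R(h)L(h)=L(hh)=0$ we get
$R(h)=0$. So $D$ is a derivation of $M$ by \eqref{leib}. As in the proof of Lemma
\ref{lem:reg}, $u*v=u(D^{-1}v)$ is a commutative associative product on $M$ with
derivation $D$. It is nilpotent because $A$ is complete. Conversely, such a pair
gives the algebra $G(\C h\oplus M,D,0)$, where $h$ is an adjoined unit. So we have
to classify the invertible derivations of the nilpotent commutative associative
algebras of dimension 3, up to automorphisms and scalar multiples. There are four
such algebras (see \cite[\S 3]{BdG}).

The zero product gives $C_1(P)$. For $x*x=z$, the derivations are the triangular
matrices with diagonal $(c,a,2c)$, and we may take $c=1$. As in type (I) above, an
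off-diagonal entry survives only if $a=1$ or $a=2$. This gives $C_2(a)$, $C_3$,
$C_4$. For $x*y=z$, we have $Dx\equiv cx$ and $Dy\equiv ay$ modulo $\C z$, and
$Dz=(c+a)z$. Since $ac\ne0$, we can take $x,y$ to be eigenvectors. They are unique
modulo $\C z$ up to order and scaling, and we get $C_5(a)$. For $x*x=y$, $x*y=z$,
the eigenvalues $c,2c,3c$ are distinct. Taking $x$ to be an eigenvector we get
$C_6$.

\medskip
\noindent\emph{Case 2: $\dim H=2$.}
Let $\lambda,\mu$ be the weights of $M$. If they are linearly independent, then
$H^2=0$ and $MM=0$. Right multiplications by $H$ are nilpotent, so they vanish on
one-dimensional weight spaces. Hence we get $C_8$. Otherwise $H$ has a basis $h,k$
with $\lambda(h)=1$, $\lambda(k)=\mu(k)=0$, $hh=\eps k$ and $hk=kh=kk=0$.

Suppose $\lambda\ne\mu$. Then $MH=0$, and $k$ annihilates $A$. If $MM=0$ we get
$C_7$. If $MM\ne0$, the grading forces $\mu=2\lambda$ (after interchanging
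$\lambda$ and $\mu$ if necessary) or $\mu=-\lambda$. The first possibility gives
$C_9(\eps)$. In the second, let $x\in A_\lambda$ and $y\in A_{-\lambda}$. Then
$xy\in H\cap A^2\subset\C k$, and $(hx)y=(hy)x$ gives $yx=-xy$. We get
$C_{10}(\eps)$.

Suppose $\lambda=\mu$. Then $MM=0$. On $M$ the map $L(h)$ is unipotent, $L(k)$ is
nilpotent, and
$$R(k)L(h)=0,\qquad R(h)L(h)=\eps L(k),\qquad [L(h),L(k)]=0.$$
If $L(k)=0$ we get $C_7$. Otherwise $L(h)=1+tL(k)$ on $M$ for some $t$. Replacing
$h$ by $h-tk$ we get $C_{11}(\eps)$.

These algebras are distinguished by $H$, the weights, and the vanishing of $MM$ and
$kM$. In $C_7$ the map $L(h)|_M$ is determined up to a scalar. It remains to see
that they are Novikov. The algebra $C_8$ is a direct sum of two Novikov algebras.
The others equal $G(B,\ad h,hh)$, where $B$ has unit $h$, and its other non-zero
products are: none for $C_7$, $x*x=y$ for $C_9$, $x*y=-k$ for $C_{10}$, and $k*x=y$
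for $C_{11}$.

\medskip
\noindent\emph{Case 3: $\dim H=3$.}
Here $M=\C x$, $xA=0$, and $vx=\lambda(v)x$ for $v\in H$. Conversely, these rules
define a Novikov algebra for every nilpotent Novikov algebra $H$ and every
$\lambda\ne0$ vanishing on $H^2$. So we classify the pairs $(H,\lambda)$. We take
$h$ with $\lambda(h)=1$. If $H^2=0$ we get $C_{12}$. If $\dim H^2=2$, then $h$
generates $H$ and we get $C_{18}(a:b)$. The ratio of $h(hh)$ and $(hh)h$ does not
depend on $h$.

Let $H^2=\C l\neq0$ and $\ker\lambda=\la k,l\ra$. Apart from adding multiples of
$l$, which annihilates $H$, we may replace $h$ by $h+tk$ and rescale $k$ and $l$.
If $kk\ne0$, we put $l=kk$, and there is a unique $t$ for which $kh=0$. Replacing
$k$ by $sk$ divides the coefficients of $hk$ and $hh$ by $s$ and $s^2$. This gives
$C_{16}(\eps)$ and $C_{17}(a)$. If $kk=0$, then $hk$ and $kh$ do not depend on $t$,
while $hh$ changes by $t(hk+kh)$. This gives $C_{13}$, $C_{14}(a:b)$ and $C_{15}$.
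\end{proof}

Lemma \ref{lem:dec} and Theorems \ref{thm:loc} and \ref{thm:com} together give the
classification.

\begin{thm}\label{thm:main}
Let $A$ be a complex Novikov algebra of dimension 4. Then exactly one of the
following holds.
\begin{enumerate}
\item $A$ is isomorphic to an algebra of Table \ref{tab:loc}.
\item $A$ is isomorphic to an algebra of Table \ref{tab:com}.
\item $A$ is nilpotent.
\item $A$ is a direct sum of at least two non-zero primary ideals, at most one of
which is complete. These ideals are uniquely determined.
\end{enumerate}
All isomorphisms within the tables are given by Theorems \ref{thm:loc} and
\ref{thm:com}.
\end{thm}

The algebras in (3) are classified in \cite{KKK}, see also \cite{BdG}. The summands
in (4) have dimension at most 3, so they are classified in \cite{BM1,BdG}.

\section{The variety of Novikov algebras of dimension four}\label{sec:geo}

An algebra is called rigid if its $\GL_n(\C)$-orbit is open in $\Nov_n$. A special
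role is played by $M_{21}$, whose full multiplication table is
$$ee=e,\quad ey=-y,\quad ez=-z,\quad xe=x+y,\quad ye=y,\quad ze=z,\quad xx=z.$$

\begin{lem}\label{lem:dense}
Every Novikov algebra of dimension $n\le4$ that is not isomorphic to $M_{21}$ lies
in $Z_n$.
\end{lem}

\begin{proof}
An irreducible family of Novikov algebras with a regular member lies in $Z_n$. In
particular $G(B,D,\xi)\in Z_n$, because $G(B,D,\xi+t)$ is regular for almost all
$t\in\C$. A local algebra with $T$ invertible is regular. We also use two families
on the basis $e,x,y,z$, in which $ve=sv$ and $ev=Tv$ for $v\in\la x,y,z\ra$:
\begin{itemize}
\item[$F_1$:] $xx=z$, $ee\in se+\la y,z\ra$, and $T$ is lower triangular with
diagonal $(a,b,2a-s)$;
\item[$F_2$:] $xy=bz$, $yx=az$, $ee\in se+\C z$, $Tx\in sax+\C z$,
$Ty\in sby+\C z$, $Tz=s(a+b-1)z$.
\end{itemize}
Both are parametrised by affine spaces. Replacing $e$ by $e/s$ shows that their
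generic members are regular local algebras of types (I) and (II). So both lie in
$Z_4$. All limits below are for $t\to0$.

\medskip
\noindent\emph{Local algebras of dimension 4.}
The entries of Table \ref{tab:loc} with $\eps=0$ are limits of those with
$\eps=1$, since $\eps$ can be rescaled. The algebras $M_1,\dots,M_4$ are
$G(\C e\oplus N,\ad e,e+w)$ with $N*N=0$. The algebras $M_5,\dots,M_8$ have the
same $Q$. For this $Q$ the pairs $(T,w)$ satisfying \eqref{ab} form an affine
space, whose generic point gives some $M_5(a,1)$. That algebra is $G(B,D,1+x)$ with
$$B=\C[x,z]/(x^3,xz,z^2),\qquad y=x^2,\qquad Dx=-x-x^2,\qquad Dz=(a-1)z.$$
Similarly $M_{31}(1)=G(\C[x]/(x^4),D,1+x)$ with $Dx=-x-x^2$, $y=x^2$, $z=-x^3$.

The algebras $M_9,\dots,M_{19}$ lie in $F_1$. The solutions of type (II) with
$\bar Q=0$ have free parameters $a,b,\ell,\ell',w$. The solutions in Case 3 of
Theorem \ref{thm:loc} have free parameters $a,\kappa,\ell,q,w_z$. In both families
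$T$ is generically invertible. This covers $M_{22},\dots,M_{27}$ (with $M_{26}(0)$
the limit of $M_{26}(t)$) and $M_{32},\dots,M_{36}$. The algebra $M_{29}(a)$ is the
limit of $M_{22}(at,t)$ in the basis $e,x,y,tz$. The forms congruent to those of
the $M_{29}(a)$ are dense among all bilinear forms on $\C^2$, so $M_{30}\in Z_4$.
Finally, the data
\begin{gather*}
xx=z,\quad yy=tz,\quad (Tx,Ty,Tz)=(tx,\ ty,\ (2t-1)z),\quad Qy=z,\quad w=y;\\
xx=az,\ \ xy=-yx=z,\ \ yy=atz,\ \ (Tx,Ty,Tz)=(y-atx,\ -tx-aty,\ -(1+2at)z)
\end{gather*}
satisfy \eqref{beta} and \eqref{qw}, and $T$ is invertible for generic $t$. Their
limits are $M_{20}(1)$ and $M_{28}(a)$.

\medskip
\noindent\emph{Complete non-nilpotent algebras of dimension 4.}
In Section \ref{sec:com} we wrote $C_1,\dots,C_7$ and $C_9,C_{10},C_{11}$ in the
form $G(B,D,\xi)$, and $C_8$ is a direct sum of two algebras of this form. Also
$C_{18}(a:b)=G(B,\ad h,k)$, where $B$ has unit $h$ and its only other product is
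$k*k=bl$. The algebra $C_{17}(a)$ lies in $F_1$ with $s=0$, if we take $h,k,x,l$
for $e,x,y,z$. The algebras $C_{12},\dots,C_{17}$ are given by bilinear forms on
$\la h,k\ra$, and a generic form gives some $C_{17}(a)$. So they all lie in $Z_4$.

\medskip
\noindent\emph{Nilpotent algebras of dimension 4.}
The zero algebra is of the form $G(B,0,0)$. For the others we go through the
possible sequences of the numbers $\dim A^i/A^{i+1}$.

$(3,1)$. The product is given by a bilinear form $\beta$ on $\C^3$. A generic form
has a basis $e,x,y$ with $\beta(x,e)=\beta(y,e)=\beta(x,x)=\beta(y,y)=0$. Then $A$
lies in $F_2$, with $s=0$.

$(2,2)$. The product is a surjection $V\otimes V\to A^2$, where $\dim V=2$. Its
kernel is a line in $\mathbb P(V\otimes V)$, so it contains a non-zero tensor
$x\otimes e$. A generic line misses the conic of the tensors $v\otimes v$. In that
case $x,e$ are independent and $xx\ne0$. So $A$ lies in $F_1$, with $s=0$.

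$(2,1,1)$. Let $A=V\oplus\la y,z\ra$, with $A^2=\la y,z\ra$ and $A^3=\C z$. For
$u,v\in V$ write
$$uv=\beta(u,v)y+\gamma(u,v)z,\qquad uy=f(u)z,\qquad yu=g(u)z,$$
where $(f,g)\ne(0,0)$. The identities \eqref{nov} say that $\beta(u,v)g(v')$ is
symmetric in $v,v'$, and that $\beta(v,v')f(u)-\beta(u,v)g(v')$ is symmetric in
$u,v$. If $g\ne0$, this means $\beta=p\otimes g$ and $f+g\in\C p$ for some
$p\in V^*$. If $g=0$, it means $\beta\in f\otimes V^*$. So $A$ lies in the
irreducible family of Novikov algebras
$$\beta=p\otimes r,\qquad g=cr,\qquad f=c'p-cr,$$
with $p,r\in V^*$, $c,c'\in\C$ and $\gamma$ arbitrary. For a generic member let
$x,e$ be the basis dual to $p,r$, and redefine $y=xe$, $z=ey$. After rescaling $x$
and adding a multiple of $y$ to it we have $xy=z$ and $xx=0$. The products are then
$$ee=az,\quad ex=bz,\quad xe=y,\quad ey=z,\quad ye=-z,\quad xy=z.$$
This is the limit, in the basis $te,x,y,z$, of the local algebras with data
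\begin{gather*}
xy=z,\qquad (Tx,Ty,Tz)=(bz/t,\ -y+z/t,\ -2z),\\
Qx=y/t,\qquad Qy=-z/t,\qquad w=x/t+az/t^2.
\end{gather*}
These satisfy (a)--(f). They are not isomorphic to $M_{21}$, as $N$ is not
commutative. So they lie in $Z_4$.

$(1,1,2)$. The only algebra is $ee=x$, $ex=y$, $xe=z$. It is $G(B,\ad e,x)$, where
$B$ has unit $e$ and its only other product is $x*x=z$.

$(1,1,1,1)$. Choose $e_i\in A^i\setminus A^{i+1}$ with $e_2=e_1e_1$. Write
$e_1e_2\equiv\alpha e_3$ and $e_2e_1\equiv\gamma e_3$ modulo $A^4$, and
$e_1e_3=pe_4$, $e_3e_1=qe_4$, $e_2e_2=re_4$. The identities \eqref{nov} are
equivalent to $r=\alpha q$ and $\gamma(p+q)=2\alpha q$, so we have an irreducible
family. In a generic member we can take $e_3=e_2e_1$ and $e_4=e_3e_1$, and then
$e_1e_2=(1+d)e_3+ce_4$ with $d\ne0$. Replacing $e_1$ by $e_1+se_2$ changes $c$ to
$c+ds$, so we may assume $c=0$. Then
$$e_ie_j=(dj+1-d)e_{i+j},$$
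where $e_k=0$ for $k>4$. Now let $B=\C[u]/(u-t)^4$ with $t\ne0$, and $Du=d(u-t)$.
The algebra $G(B,D,1-d)$ has basis $u,u^2,u^3,u^4$, and the Novikov product of
$u^i$ and $u^j$ is
$$(dj+1-d)u^{i+j}-djt\,u^{i+j-1}.$$
The relation $u(u-t)^4=0$ expresses each $u^k$, $k>4$, in this basis with
coefficients in $t\C[t]$. So the limit is the given algebra.

\medskip
\noindent\emph{The remaining algebras.}
Direct sums of regular algebras are regular. By Lemma \ref{lem:dec} it remains to
treat primary algebras of dimension at most 3, and for these the constructions
above apply with fewer basis vectors. A local algebra with $N^2=0$ and $Q=0$ is of
the form $G(B,D,\xi)$. If $N^2=0$ and $Q\ne0$, it is $M_5$ with $z$ deleted. If
$N^2\ne0$, we can make $Q=0$, and it lies in $F_1$ with $y$ deleted. A complete
non-nilpotent algebra either has $\dim H=1$ or is $C_7$ with $y$ deleted, so it is
of the form $G(B,D,\xi)$. The same holds for the zero algebras, for $hh=k$, and for
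the nilpotent algebras with sequence $(1,1,1)$, which are $C_{18}$ with $x$
deleted. A generic nilpotent algebra with sequence $(2,1)$ lies in $F_1$ with $y$
deleted.
\end{proof}

\begin{thm}\label{thm:geo}
The variety $\Nov_4$ has exactly ten irreducible components. They are the nine
varieties $X_B$, with $B$ as in Example \ref{ex:nine}, which have dimension 16, and
the orbit closure of $M_{21}$, which has dimension 14. The rigid Novikov algebras
of dimension 4 are $\C^4$ and $M_{21}$.
\end{thm}

\begin{proof}
Let $e_1,\dots,e_4$ be a basis of $\C^4$. A regular algebra has a right identity,
so the five maps $1,R(e_1),\dots,R(e_4)$ are linearly dependent. This is a closed
condition, so it holds on $Z_4$. In $M_{21}$ the maps $R(e)-1$, $R(x)$, $-R(y)$,
$-R(z)$ are the four matrix units
$$x\mapsto y,\qquad x\mapsto z,\qquad e\mapsto y,\qquad e\mapsto z.$$
So the five maps are independent, and $M_{21}\notin Z_4$. By Lemma
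\ref{lem:dense}, the orbit of $M_{21}$ is the complement of $Z_4$. Hence it is
open, and its closure is a component. Lemma \ref{lem:comp} gives the others.

An automorphism of $M_{21}$ maps $e$ to a non-zero idempotent. By \eqref{shift}
these are the elements $e+t(x+y)+t^2z$, $t\in\C$. For each of them the kernel of
$T$ is a line. As we saw in the proof of Theorem \ref{thm:loc}, every non-zero
vector $x'$ on this line gives a basis $x',Qx',x'x'$ of $N$ with the multiplication
table of $M_{21}$. So $\dim\Aut M_{21}=2$, and the orbit has dimension 14.

Finally, $D$ is a derivation of $G(B,D,1)$. So if $\Der B\ne0$, the generic orbit
in $X_B$ has dimension less than 16, and $X_B$ contains no open orbit. Among the
algebras of Example \ref{ex:nine} only $\C^4$ has no non-zero derivation, and
$X_{\C^4}$ is its orbit closure.
\end{proof}

\begin{rem*}
For $n=3$, Lemmas \ref{lem:comp} and \ref{lem:dense} recover the four components of
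dimension 9 found in \cite[Proposition 8]{HKSZ}. For $n\ge4$, the argument above
shows that $M_{21}\oplus\C^{n-4}\notin Z_n$. So the regular algebras are dense in
$\Nov_n$ if and only if $n\le3$.
\end{rem*}

\end{document}
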